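\documentclass[12pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HD}{\operatorname{HD}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[The expected dimension of stable sets]{A short proof that stable sets of certain non-uniformly hyperbolic horseshoes have the expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matheus, Palis and Yoccoz computing the Hausdorff dimension of the stable sets of certain non-uniformly hyperbolic horseshoes. Each piece of the exceptional set is covered at a single scale, using only an area and a perimeter. For conservative diffeomorphisms, the argument applies to initial horseshoes of dimension up to $15/14$, instead of $22/21$.
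\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

The \emph{non-uniformly hyperbolic horseshoes} were introduced in 2009 by Palis and Yoccoz \cite{PY09}, in order to describe what happens after a heteroclinic tangency of a horseshoe whose dimension is a little larger than one. They showed that the stable sets of these objects have zero area. Later, Matheus and Palis \cite{MP} showed that the Hausdorff dimension of these sets is less than two, and Matheus, Palis and Yoccoz \cite{MPY} found its exact value under additional hypotheses.

The purpose of this article is to simplify the proof of this last result (Theorem \ref{t.A} below). We begin with its setting.

\subsection{The Palis--Yoccoz setting}\label{ss.setting}
Let $K$ be a horseshoe of a smooth diffeomorphism $g_0$ of a compact surface $M$, and let $p_s,p_u\in K$ be periodic points with different orbits. We suppose that $W^s(p_s)$ and $W^u(p_u)$ have a quadratic tangency at a point $q\notin K$, and that $K$ and the orbit of $q$ form the maximal invariant set of $U\cup V$, where $U$ is a neighborhood of $K$ and $V$ is a neighborhood of this orbit. Take a family $(g_t)$ unfolding the tangency generically, with transverse intersections appearing for $t>0$, and put
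$$\Lambda_{g_t}:=\bigcap_{n\in\mathbb Z}g_t^{-n}(U\cup V).$$

Write $d_s^0$ and $d_u^0$ for the transverse dimensions of $W^s(K)$ and $W^u(K)$, and set
$$D:=\max\{d_s^0,d_u^0\},\qquad \xi:=d_s^0+d_u^0-1.$$
The theory of \cite{PY09} deals with \emph{slightly thick} horseshoes, that is, with the case where $\xi\geq0$ and
\begin{equation}\label{e.PY}
\beta^*:=\frac{(1-\min\{d_s^0,d_u^0\})(d_s^0+d_u^0)}{D\,(D+d_s^0+d_u^0-1)}=\frac{(D-\xi)(1+\xi)}{D(D+\xi)}>1.
\end{equation}
We assume this throughout. Most small $t>0$ are then \emph{strongly regular}, and for such $t$ the set $\Lambda_{g_t}$ is a non-uniformly hyperbolic horseshoe.

The definition of strong regularity involves an exponent $\beta$, to be chosen in the range
\begin{equation}\label{e.beta}
1<\beta<\min\{\beta^*,\,1+\omega_s,\,1+\omega_u\}.
\end{equation}
Here $\omega_s=-\frac{\log|\lambda(p_s)|}{\log|\mu(p_s)|}$ and $\omega_u=-\frac{\log|\mu(p_u)|}{\log|\lambda(p_u)|}$, where $\lambda(\cdot)$ and $\mu(\cdot)$ are the stable and unstable eigenvalues.

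For a strongly regular $t$, the set $W^s(\Lambda_{g_t})$ contains a lamination by stable curves whose transverse dimension $d_s=d_s(g_t)$ is close to $d_s^0$. The \emph{expected dimension} of $W^s(\Lambda_{g_t})$ is $1+d_s$ (cf. \cite[p.~14]{PY09}).

\subsection{Statement of the main theorem}

\begin{theorem}[Theorem 1.4 in \cite{MPY}]\label{t.A}
In the setting above, suppose that
\begin{equation}\label{e.omega}
\beta^*\leq 1+\min\{\omega_s,\omega_u\}
\end{equation}
and
\begin{equation}\label{e.53}
\beta^*>\frac53.
\end{equation}
Then $\HD(W^s(\Lambda_{g_t}))=1+d_s$ for every strongly regular parameter $t$.
\end{theorem}

\begin{remark}\label{r.beta}
In \cite{MPY}, strong regularity is understood with $\beta$ close to $\beta^*$, which \eqref{e.omega} permits. Our proof works for any $\beta>5/3$ in the range \eqref{e.beta}, and it excludes no further parameters. Reversing time gives the corresponding statement for $W^u(\Lambda_{g_t})$.
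\end{remark}

\begin{remark}
If $g_0$ is conservative, then $d_s^0=d_u^0$, the condition \eqref{e.omega} holds, and \eqref{e.53} means that $\HD(K)<22/21$. In Subsection \ref{ss.beyond} we check that the same argument reaches $\HD(K)\leq 15/14$. The whole range \eqref{e.PY} is not treated here.
\end{remark}

\subsection{Outline of the proof}
One has to bound the dimension of the \emph{exceptional set} $\mathcal E^+$, made of points which never land on a stable curve. The orbit of such a point crosses a sequence of strips whose widths decrease doubly exponentially, and it is folded between consecutive strips. Once the first $k$ strips are prescribed, the orbit must go through a small box inside the last one.

Let $X$ be the set of \emph{all} points which cross the prescribed strips and end in this box. We know nothing about the shape of $X$. However, its area is controlled by Jacobians, and its boundary lies in the preimages of $k$ curves, which are controlled by Lipschitz constants. At the scale $\delta=\text{area}/\text{perimeter}$, the interior and the boundary of $X$ are equally expensive to cover, and the resulting covering of $\mathcal E^+$ turns out to be good enough.

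The reduction to $\mathcal E^+$, the box and the Jacobian estimate go back to \cite{PY09} and \cite{MP}. The idea of playing area against boundary length is due to \cite{MPY}, where it is applied to the preimages of many small disks through a dyadic decomposition and an interpolation inequality. We replace this step by the classical count of interior and boundary cells, familiar from Gauss's circle problem. Three further ingredients of \cite{MPY} disappear.
\begin{itemize}
\item The disks in \cite{MPY} may stick out of the strips. So, the affine-like iterates are extended there by going back to their inductive construction, and the disks are shown to stay in the extended domains. We simply count the sides of the strips as part of $\partial X$.
\item The derivative of the composed map is estimated in \cite{MPY} by following angles across the folds. For us, the product of the Lipschitz constants of the factors suffices.
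\item The final summation in \cite{MPY} uses a bound on the number of itineraries, a second convergent series, H\"older's inequality and a division into cases. Our estimate is a product over the strips, so that the sum is bounded by a power of a single series.
\end{itemize}
No statement of \cite{MP} or \cite{MPY} is used below. The facts that we take from \cite{PY09} are also inputs of \cite{MPY}.

\subsection{Organization of the paper}
Section \ref{s.prelim} states the results of \cite{PY09} that we need. Section \ref{s.proof} contains the covering estimate and the proof of Theorem \ref{t.A}.

\section{Preliminaries}\label{s.prelim}

All the dynamical facts in this section come from \cite{PY09}, and the numbering is that of the published version. A longer summary can be found in Section 2 of \cite{MP}.

\subsection{Constants and notation}
Once $\beta$ is chosen, the construction of \cite{PY09} depends on constants
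$$0<\varepsilon_0\ll\eta\ll\tau\ll1,$$
which are taken sufficiently small in terms of the initial data. We fix a strongly regular parameter $t\in[\varepsilon_0,2\varepsilon_0]$ and write $g=g_t$, $\Lambda=\Lambda_{g_t}$ and
$$\theta:=\frac{1-\eta}{2},\qquad \widetilde\beta:=\beta\,\frac{1-\eta}{1+\tau}.$$
Distances and areas refer to a fixed Riemannian metric on $M$. The letter $C$ stands for constants $\geq1$ which may change from line to line, and which depend neither on $\varepsilon_0$ nor on the strips under consideration or their number.

For $Z\subset M$, let $N(Z,r)$ be the least number of sets of diameter $\leq r$ needed to cover $Z$. Let $m^d_r(Z)$ be the infimum of $\sum_i(\diam U_i)^d$ over the countable coverings of $Z$ by sets of diameter $\leq r$. If $m^d_{r_k}(Z)\to0$ for some sequence $r_k\to0$, then $\HD(Z)\leq d$.

\subsection{Affine-like iterates}
The horseshoe has a Markov partition by finitely many disjoint rectangles $R_a$, with smooth charts $I_a^s\times I_a^u\to R_a$. These charts distort distances and areas by bounded factors. An orbit which follows the tangency leaves the rectangles and comes back after a fixed number $N_0$ of iterates. All we need to know about this folding is that $g^{\pm N_0}$ are diffeomorphisms of $M$ with derivatives bounded by $C$.

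The parameter $t$ comes with a countable class $\mathcal R$ of \emph{affine-like iterates} $(P,Q,n)$. Here $P\subset R_a$ is a compact vertical strip, $Q\subset R_{a'}$ is a compact horizontal strip, and $g^n(P)=Q$. Moreover, there are smooth functions $A,B$ on $I_a^u\times I_{a'}^s$ such that $(y,x)\mapsto(A(y,x),y)$ is a diffeomorphism onto $P$ and
\begin{equation}\label{e.implicit}
g^n(A(y,x),\,y)=(x,\,B(y,x)).
\end{equation}
The \emph{widths} of the strips are $|P|:=\max|A_x|$ and $|Q|:=\max|B_y|$. The cone and distortion conditions satisfied by the elements of $\mathcal R$ (property (R2) in Subsection 5.3 of \cite{PY09}) give
\begin{equation}\label{e.cone}
|P|,|Q|\leq1,\qquad |A_y|,|B_x|\leq C,\qquad |B_y|\geq C^{-1}|Q|.
\end{equation}

\subsection{The stable set and its exceptional part}\label{ss.exceptional}
The stable curves are the intersections of infinite decreasing sequences of vertical strips of $\mathcal R$. Their union $\widetilde{\mathcal R}^\infty_+$ has Hausdorff dimension $1+d_s$, and $d_s$ is as close as we wish to $d_s^0$ when the constants are small (Subsection 10.5 and Theorem 4 of \cite{PY09}). The \emph{exceptional set} $\mathcal E^+$ consists of the points of the local stable set which lie in $\bigcup_aR_a$ and have no forward iterate in $\widetilde{\mathcal R}^\infty_+$. By Subsection 11.6 of \cite{PY09},
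$$W^s(\Lambda)=\bigcup_{n\geq0}g^{-n}\big(\widetilde{\mathcal R}^\infty_+\cup\mathcal E^+\big).$$
Consequently,
\begin{equation}\label{e.max}
\HD(W^s(\Lambda))=\max\{1+d_s,\HD(\mathcal E^+)\}.
\end{equation}

The \emph{parabolic core} $c(P)$ of $(P,Q,n)\in\mathcal R$ is the set of points of the local stable set which lie in $P$ but in no smaller vertical strip of $\mathcal R$. Let $\mathcal C_-$ be the set of elements of $\mathcal R$ with non-empty core. By Subsection 11.7 of \cite{PY09}, the cores cover $\mathcal E^+$, and $g^{n+N_0}$ sends $\mathcal E^+\cap c(P)$ into $\mathcal E^+$. Hence each $z_0\in\mathcal E^+$ has an \emph{itinerary} $(P_j,Q_j,n_j)_{j\geq0}$ in $\mathcal C_-$, defined by
\begin{equation}\label{e.itinerary}
z_j\in c(P_j),\qquad z_{j+1}=g^{n_j+N_0}(z_j).
\end{equation}

We will use three estimates.

\begin{itemize}
\item[(F1)] \emph{Decay of widths} (\cite[Lemma 24]{PY09}). Every itinerary satisfies $\max\{|P_1|,|Q_1|\}\leq\varepsilon_0^\beta$ and
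$$\max\{|P_{j+1}|,|Q_{j+1}|\}\leq C|Q_j|^{\widetilde\beta}\qquad\text{for all } j\geq1.$$
\item[(F2)] \emph{Size of cores} (\cite[Proposition 62 and its proof]{PY09}). For every $(P,Q,n)\in\mathcal C_-$,
$$\diam g^n(c(P))\leq C|Q|^\theta.$$
\item[(F3)] \emph{Scarcity of critical strips} (\cite[pp.~186--188]{PY09}). Fix $\rho>\xi$. If the constants $\tau,\eta,\varepsilon_0$ are small enough, then
$$\Sigma_\rho:=\sum_{(P,Q,n)\in\mathcal C_-}|Q|^\rho<\infty.$$
\end{itemize}
In \cite{PY09}, the series in (F3) runs over the elements whose strip $Q$ is \emph{critical}, and these include all elements of $\mathcal C_-$.

\section{The dimension of the exceptional set}\label{s.proof}

We will deduce Theorem \ref{t.A} from the following bound.

\begin{theorem}\label{t.B}
Suppose that $\beta>5/3$, and fix $\rho$ with $\xi<\rho<1/5$. If the constants $\tau,\eta,\varepsilon_0$ are small enough, then $\HD(\mathcal E^+)\leq\frac75+\rho$.
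\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.A}, assuming Theorem \ref{t.B}]
Since $0\leq\xi\leq D\leq1$, we have $(D-\xi)(1+\xi)\leq D$, so that $\beta^*\leq1/D$ by \eqref{e.PY}. Thus \eqref{e.53} forces $d_s^0,d_u^0<3/5$, which is the same as
$$\xi<d_s^0-\tfrac25<\tfrac15.$$
Choose $\rho$ with $\xi<\rho<d_s^0-\frac25$. We have $\beta>5/3$ (Remark \ref{r.beta}) and $d_s$ is close to $d_s^0$. Therefore $\HD(\mathcal E^+)\leq\frac75+\rho<1+d_s$, and we conclude by \eqref{e.max}.
\end{proof}

\subsection{Two elementary lemmas}

\begin{lemma}\label{l.cover}
For every compact set $X\subset M$ and every $0<\delta\leq1$,
$$N(X,3\delta)\leq N(\partial X,\delta)+C\delta^{-2}\area(X).$$
\end{lemma}

\begin{proof}
Cover $\partial X$ by $N(\partial X,\delta)$ sets of diameter $\leq\delta$. Their closed $\delta$-neighborhoods take care of the points within distance $\delta$ of $\partial X$. Among the remaining points of $X$, choose a maximal $\delta$-separated subset. The balls of radius $\delta$ centered on this subset cover the remaining points. The concentric open balls of radius $\delta/2$ are disjoint, and they lie in $X$ because they are connected and miss $\partial X$. So there are at most $C\delta^{-2}\area(X)$ of them.
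\end{proof}

\begin{lemma}\label{l.step}
Let $(P,Q,n)\in\mathcal R$. The inverse of $g^{n+N_0}|_P$ has Lipschitz constant at most $C/|Q|$ and Jacobian at most $C|P|/|Q|$.
\end{lemma}

\begin{proof}
The factor $g^{-N_0}$ only affects the constants, so we consider $g^{-n}:Q\to P$. By \eqref{e.implicit}, this map is $(x,B(y,x))\mapsto(A(y,x),y)$. Its Jacobian is $|A_x/B_y|\leq C|P|/|Q|$. Next, take two points of $Q$, with parameters $(y,x)$ and $(y',x')$, at distance $r$ from each other in the chart. By \eqref{e.cone},
$$C^{-1}|Q|\,|y-y'|\leq|B(y,x)-B(y',x)|\leq|B(y,x)-B(y',x')|+C|x-x'|\leq Cr.$$
Since $A$ is $C$-Lipschitz, the preimages of the two points are at distance at most $C(|y-y'|+|x-x'|)\leq Cr/|Q|$.
\end{proof}

\subsection{Covering the points with a given itinerary}
Let $k\geq2$. Given elements $(P_j,Q_j,n_j)\in\mathcal C_-$, $1\leq j\leq k$, denote by $Y(P_1,\dots,P_k)$ the set of points $z_1$ such that $z_j\in c(P_j)$ for $1\leq j\leq k$, where $z_{j+1}=g^{n_j+N_0}(z_j)$. Put
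\begin{equation}\label{e.Ldelta}
L:=\frac{|Q_{k-1}|^\theta}{|Q_1|\cdots|Q_{k-1}|},\qquad \delta:=|Q_k|^\theta\,|P_1|\cdots|P_k|.
\end{equation}

\begin{proposition}\label{p.cover}
If $|Q_k|\leq|Q_{k-1}|$, then $N(Y(P_1,\dots,P_k),3\delta)\leq C^kL/\delta$.
\end{proposition}

\begin{proof}
Write $h:=|Q_{k-1}|^\theta$ and $f_j:=g^{n_j+N_0}$. Note that each $f_j$ is a diffeomorphism of the whole surface, and that $\delta\leq|Q_k|^\theta\leq h\leq1$. We will enclose $Y(P_1,\dots,P_k)$ in a compact set $X_1$ of area $\leq C^kL\delta$ and of ``perimeter'' $\leq C^kL$.

\smallskip
\emph{The enclosing set.} Let $z_1\in Y(P_1,\dots,P_k)$. The point $z_k$ belongs to $f_{k-1}(c(P_{k-1}))$, and $g^{n_k}(z_k)$ belongs to $g^{n_k}(c(P_k))$. By (F2), the vertical coordinate of $z_k$ lies in a compact interval $J$ of length $\leq Ch$, and the horizontal coordinate of $g^{n_k}(z_k)$ lies in a compact interval $J'$ of length $\leq C|Q_k|^\theta\leq Ch$. These intervals do not depend on $z_1$, and we take them inside the intervals of the charts. If $A$ is the function attached to $(P_k,Q_k,n_k)$ in \eqref{e.implicit}, then $z_k$ lies in the box
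$$X_k:=\{(A(y,x),y):\ y\in J,\ x\in J'\}\subset P_k.$$
By \eqref{e.cone}, $\area(X_k)\leq Ch|Q_k|^\theta|P_k|$, and $\partial X_k$ is a curve of length $\leq Ch$. Now define
$$X_j:=P_j\cap f_j^{-1}(X_{j+1}),\qquad j=k-1,\dots,1.$$
These sets are compact, and $Y(P_1,\dots,P_k)\subset X_1$.

\smallskip
\emph{Its area.} By Lemma \ref{l.step}, $\area(X_j)\leq C\frac{|P_j|}{|Q_j|}\area(X_{j+1})$. Hence
\begin{equation}\label{e.area}
\area(X_1)\leq C^kL\delta.
\end{equation}

\smallskip
\emph{Its boundary.} We measure the length of an arbitrary set $Z$ by
$$\ell(Z):=\sup_{0<r\leq h}r\,N(Z,r).$$
This quantity is monotone and subadditive, and a curve of length $l$ has $\ell\leq l+h$. If $\varphi$ is $\Gamma$-Lipschitz on $Z$ with $\Gamma\geq1$, then $N(\varphi(Z),r)\leq N(Z,r/\Gamma)$, so that $\ell(\varphi(Z))\leq\Gamma\ell(Z)$. In particular, $\ell(\partial X_k)\leq Ch$ and, by \eqref{e.cone}, $\ell(\partial P_j)\leq C$.

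As $P_j$ is closed and $f_j$ is a homeomorphism of $M$,
$$\partial X_j\subset\partial P_j\cup f_j^{-1}\big(f_j(P_j)\cap\partial X_{j+1}\big).$$
Lemma \ref{l.step} therefore gives
$$\ell(\partial X_j)\leq C+\frac{C}{|Q_j|}\,\ell(\partial X_{j+1}).$$
Since $h/(|Q_j|\cdots|Q_{k-1}|)\geq1$ for $j\leq k-1$, the additive constant is absorbed at each step, and downward induction yields $\ell(\partial X_j)\leq(2C)^{k-j+1}h/(|Q_j|\cdots|Q_{k-1}|)$. Taking $j=1$ and recalling that $\delta\leq h$, we obtain, with a new constant $C$,
\begin{equation}\label{e.boundary}
N(\partial X_1,\delta)\leq C^kL/\delta.
\end{equation}

The proposition follows from \eqref{e.area}, \eqref{e.boundary} and Lemma \ref{l.cover}.
\end{proof}

\subsection{Proof of Theorem \ref{t.B}}\label{ss.sum}
Put $s:=\frac25+\rho$. We take the constants so small that (F3) holds, $\widetilde\beta>5/3$, and
$$\kappa:=\tfrac56\big((1-\eta)(1+\rho)-1\big)>0.$$
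As $\rho<1/5$, this forces $\eta<1/6$. Hence $\theta s\geq s/3\geq\rho$.

Let $Y$ be the set of points $z_1$ obtained in \eqref{e.itinerary} from the points $z_0\in\mathcal E^+$. Since $\mathcal E^+\subset\bigcup_{n\geq0}g^{-n}(Y)$, it is enough to prove that $\HD(Y)\leq1+s$. For $\varepsilon_0$ small, the constant in (F1) is absorbed by lowering $\widetilde\beta$ to $5/3$. So, for each $k\geq2$, the set $Y$ is covered by the sets $Y(P_1,\dots,P_k)$ with
\begin{equation}\label{e.chain}
|Q_1|\leq\varepsilon_0,\qquad\max\{|P_{j+1}|,|Q_{j+1}|\}\leq|Q_j|^{5/3}\quad(1\leq j<k).
\end{equation}

Fix such a sequence, and write $\Pi:=|Q_1|\cdots|Q_{k-1}|$. From \eqref{e.chain} and $\sum_{i\geq0}(3/5)^i=5/2$, we get
\begin{equation}\label{e.three}
\delta\leq|Q_k|^\theta\,\Pi^{5/3},\qquad|Q_k|\leq|Q_{k-1}|^{5/3},\qquad\Pi\geq|Q_{k-1}|^{5/2}.
\end{equation}
Since $\frac53s-1=\rho-\frac{1-2\rho}{3}$, it follows that
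\begin{align*}
L\delta^s&\leq|Q_{k-1}|^\theta\,|Q_k|^{\theta s}\,\Pi^{\frac53s-1}\\
&=(\Pi|Q_k|)^\rho\cdot|Q_{k-1}|^\theta\,|Q_k|^{\theta s-\rho}\,\Pi^{-\frac{1-2\rho}{3}}\\
&\leq(\Pi|Q_k|)^\rho\cdot|Q_{k-1}|^{\theta+\frac53(\theta s-\rho)-\frac56(1-2\rho)}.
\end{align*}
The last exponent equals $\frac53\theta(1+\rho)-\frac56=\kappa$.

By \eqref{e.chain}, we have $|Q_j|\leq\varepsilon_0^{(5/3)^{j-1}}$, and so $3\delta\leq r_k:=3\varepsilon_0^{\theta(5/3)^{k-1}}$. Thus Proposition \ref{p.cover} gives
$$m^{1+s}_{r_k}\big(Y(P_1,\dots,P_k)\big)\leq C^kL\delta^s\leq C^k\,\varepsilon_0^{\kappa(5/3)^{k-2}}\prod_{j=1}^k|Q_j|^\rho.$$
We add these inequalities, and we bound the sum of the products by letting each of the $k$ elements range freely over $\mathcal C_-$. By (F3),
$$m^{1+s}_{r_k}(Y)\leq(C\,\Sigma_\rho)^k\,\varepsilon_0^{\kappa(5/3)^{k-2}}\longrightarrow0\qquad\text{as }k\to\infty.$$
Since $r_k\to0$, we conclude that $\HD(Y)\leq1+s=\frac75+\rho$. This proves Theorem \ref{t.B}, and with it Theorem \ref{t.A}.\qed

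\subsection{A larger range of dimensions}\label{ss.beyond}
The number $5/3$ plays no role in Proposition \ref{p.cover}, and the condition \eqref{e.53} can be relaxed. We record this in the case of equal dimensions, which includes the conservative one.

\begin{proposition}
Suppose that \eqref{e.omega} holds and that $d_s^0=d_u^0=d$ with $\frac12<d\leq\frac{15}{28}$. If $\beta$ is chosen close enough to $\beta^*$, then $\HD(W^s(\Lambda_{g_t}))=1+d_s$ for every strongly regular parameter $t$.
\end{proposition}

\begin{proof}
Take $1<b<\widetilde\beta$, $\rho>\xi$ and $0<s<d$ such that $\rho\leq\theta s$ and $bs\leq1+\rho$. Repeat Subsection \ref{ss.sum} with $b$ in place of $5/3$. The last inequality of \eqref{e.three} becomes $\Pi\geq|Q_{k-1}|^{b/(b-1)}$, and we obtain $L\delta^s\leq(\Pi|Q_k|)^\rho|Q_{k-1}|^\kappa$ with
$$\kappa=\theta+b(\theta s-\rho)-\frac{b\,(1+\rho-bs)}{b-1}.$$
If $\kappa>0$, the same summation gives $\HD(\mathcal E^+)\leq1+s<1+d_s$.

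Here $\beta^*=\frac{2(1-d)}{3d-1}\in(1,2)$, and we may take $(b,\rho,s,\theta)$ as close as we wish to $(\beta^*,2d-1,d,\frac12)$. At this limit, the inequalities $\rho\leq\theta s$ and $bs\leq1+\rho$ are strict, and
$$\frac\kappa b=\frac12+\frac{(3d-1)(2d-1)}{4(1-d)}-\frac{4d(2d-1)}{3-5d}.$$
The second fraction is positive. The third one increases with $d$ and equals $10/21$ at $d=15/28$. Hence $\kappa>0$, and \eqref{e.max} finishes the proof.
\end{proof}

\end{document}
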